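\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\myi}{\mathrm{i}}

\begin{document}

\title{Qudit interleaved benchmarking below the coherent-error floor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Interleaved benchmarking infers the infidelity of one gate from two families of
random circuits. Under coherent noise, its systematic error can be as large as
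the infidelity being measured. We give a scheme that cancels this error at
leading order and still uses two families of circuits. It characterises any
qudit gate, including the T gate, needs only generalised Pauli gates as a
reference, and allows each reference gate its own noise. If $e$ is the sum of
the target and reference infidelities, the worst-case systematic error drops
from order $e$ to order $e^{3/2}$. The number of runs needed for a given
precision relative to $e$ does not grow as $e$ decreases.
\end{abstract}

\section{Introduction}

An error budget for a qudit processor needs the error rate of each gate. This
is especially true of the T gate, which is often implemented differently from
the Clifford gates. The usual tool is interleaved benchmarking
(IB)~\cite{magesan}. It alternates the target gate with random gates from a
reference library and then divides out the fidelity of the library.

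Amaro-Alcal\'a, Sanders and de Guise~\cite{source} carried non-Clifford
IB~\cite{dihedral,harper} from qubits to qudits. Their scheme rests on three
idealisations. All library gates share one noise channel. The interleaved gate
is a power $T^p$ that belongs to the library and is assumed to have the noise of
$T$. Finally, fidelities are taken to multiply under composition.

The third idealisation is the hardest to remove. Write $e_U$ and $e_\G$ for the
infidelities of the target $U$ and the library $\G$, and put $e=e_U+e_\G$.
Coherent errors of adjacent gates interfere and shift the estimate by up to
order $\sqrt{e_\G e}$~\cite{kimmel,unitarity}. Measuring the unitarity narrows
this range for nearly incoherent noise, but not in the worst
case~\cite{unitarity}. Sannamoth \emph{et al.}~\cite{sannamoth} recently
observed the effect on hardware. They describe it as an accuracy floor of
interleaved protocols, and they lower it by choosing libraries with smaller
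$e_\G$.

Other recent work simplifies the library or widens the class of targets. It
covers single-qubit references~\cite{simakov}, Pauli twirling for targets with
$U^2=1$~\cite{ye1}, arbitrary two-qubit gates~\cite{ye2}, and networks of qubit
T gates tested with perfect or Pauli-noisy Clifford gates~\cite{bilek}.
Tomography~\cite{kimmel,gst} avoids the floor by reconstructing of order $d^4$
parameters per gate in dimension $d$. We know of no earlier interleaved scheme
that removes the floor when the library has coherent, gate-dependent noise.

We construct such a scheme, and it needs none of the three idealisations. We
occasionally insert a random library gate and its inverse on either side of the
target's position. The parity of the number of insertions decides whether the
target is applied. The resulting estimate $\hat e$ obeys
(Theorem~\ref{thm:main})
\begin{equation}\label{eq:headline}
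|\hat e-e_U|\le C\left(\delta_\G\,e+e^2/\gamma\right).
\end{equation}
Here $C$ is an absolute constant and $\delta_\G\le d\sqrt{2e_\G}$ is the
operator-norm error of the library. The number $\gamma>0$ depends only on the
ideal gates, and $\gamma=1$ for the T gates we consider. Infidelities refer to
the frame in which the library is most accurate or, with another setting of one
parameter, to the frame used in~\cite{source}.

Several ingredients are borrowed. Amplifying noise and cancelling it with signed
weights is zero-noise extrapolation~\cite{temme,li}. Identity insertions are
used for that purpose in~\cite{he}, and an inverse square root of a noisy
identity in~\cite{henao}. Iterative benchmarking~\cite{sheldon} also amplifies
errors, though those of the target. Replacing the inversion gate by
post-processing comes from filtered benchmarking and gate-set
shadows~\cite{framework,heinrich,shadows}. Decay rates were identified with
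perturbed eigenvalues in~\cite{proctor,wallman,merkel,chen} and expanded to
second order in coherent errors in~\cite{polloreno}. Our contribution is the
parity construction, the identification of the frame that it measures, and the
bound~\eqref{eq:headline}.

\section{Background}

This section fixes the notation for channels, libraries and noise. It then
collects four estimates on channels and recalls the limitation of the usual IB
estimate.

\subsection{Channels and fidelity}

Operators on $\mathbb{C}^d$ carry the inner product
$\langle A|B\rangle=\tr(A^\dagger B)/d$. For a superoperator $X$, let $\|X\|$ be
the induced operator norm, and put
\begin{equation}
\tau(X)=\Tr(X)/d^2,\qquad |X|_2=\tau(X^\dagger X)^{1/2}.
\end{equation}
We use freely that $|\tau(XY)|\le|X|_2|Y|_2$, that $|XY|_2$ and $|YX|_2$ are at
most $\|X\|\,|Y|_2$, and that $|X|_2\le\|X\|\le d|X|_2$.

A channel is a completely positive, trace-preserving superoperator. An ideal
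gate is the channel of a unitary matrix. The infidelity of a channel $\Lambda$
is $e(\Lambda)=1-\tau(\Lambda)$, and its average gate fidelity
is~\cite{nielsen}
\begin{equation}\label{eq:agf}
\mathbf{F}(\Lambda)=1-\frac{d}{d+1}\,e(\Lambda).
\end{equation}

Choose a Hermitian orthonormal basis $\{\sigma_j\}$ with $\sigma_0=1$. The
$\chi$-representation is $\Lambda(A)=\sum_{jk}\chi_{jk}\sigma_jA\sigma_k$, where
$\chi\ge0$, $\tr\chi=1$ and $\chi_{00}=\tau(\Lambda)$. Write
\begin{equation}
B=\sum_{j\ge1}\chi_{j0}\sigma_j=\Sigma-\myi H,
\end{equation}
with $\Sigma$ and $H$ Hermitian and traceless. In analogy with error
generators~\cite{taxonomy}, we call $H=H(\Lambda)$ the \emph{Hamiltonian part}
of $\Lambda$.

\subsection{Libraries and noise}

Let $\omega_n=\exp(2\pi\myi/n)$. The Weyl, or generalised Pauli, matrices
\begin{equation}
W_{jk}=\sum_{x\in\mathbb{Z}_d}\omega_d^{kx}|x+j\rangle\langle x|,
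\qquad j,k\in\mathbb{Z}_d,
\end{equation}
form an orthonormal basis. A \emph{library} is a finite group $\G$ of ideal
gates that contains the $d^2$ Weyl gates. Averages over $\G$ are uniform. The
twirl $P(X)=\E_g\,gXg^\dagger$ is the orthogonal projection onto the
superoperators commuting with $\G$.

Each $g\in\G$ is implemented by a channel $\tilde g$, and the target $U$ by a
channel $\tilde U$. These channels do not depend on time or on the rest of the
circuit. No relation between them is assumed. We set
\begin{equation}
\begin{aligned}
e_\G&=\E_g\,e(\tilde gg^\dagger), & e_U&=e(\tilde UU^\dagger), & e&=e_\G+e_U,\\
\delta_\G&=\big(\E_g\|\tilde g-g\|^2\big)^{1/2}, &
\delta_U&=\|\tilde U-U\|, & \delta&=\delta_\G+\delta_U .
\end{aligned}
\end{equation}
State preparation and measurement (SPAM) may have any errors that are
independent of the circuit. Unless stated otherwise, $O(\cdot)$ hides only
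absolute constants.

Parts (i)--(iii) of the next lemma are standard. Part (iv) says that two errors
interfere at leading order only through their Hamiltonian parts.

\begin{lemma}\label{lem:basic}
Let $\Lambda,\Lambda'$ be channels with infidelities $\epsilon,\epsilon'$ and
Hamiltonian parts $H,H'$. Then:
\begin{enumerate}
\item[(i)] $|\Lambda-1|_2^2\le2\epsilon$ and
$\epsilon\le\|\Lambda-1\|\le d\sqrt{2\epsilon}$;
\item[(ii)] $P(\Lambda)$ is a mixture of Weyl gates, $H(P(\Lambda))=0$, and
$\|P(\Lambda)-1\|\le2\epsilon$;
\item[(iii)] $\sqrt{e(\Lambda\Lambda')}\le\sqrt{\epsilon}+\sqrt{\epsilon'}$;
\item[(iv)] $\big|\tau\big((\Lambda-1)(\Lambda'-1)\big)+2\tr(HH')/d\big|
\le4\|\Lambda-1\|\,\epsilon'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $|\Lambda|_2^2=\tr\chi^2\le1$, so
$|\Lambda-1|_2^2\le2-2\tau(\Lambda)$. The norm inequalities above give the rest.

(ii) The channel $P(\Lambda)$ commutes with the Weyl gates, so its $\chi$-matrix
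is diagonal in the Weyl basis. It is therefore a mixture of Weyl gates, with
$B=0$. The identity has weight $\tau(P(\Lambda))=1-\epsilon$.

(iii) Apply (i) and the Cauchy--Schwarz inequality to
$e(\Lambda\Lambda')=\epsilon+\epsilon'-\tau((\Lambda-1)(\Lambda'-1))$.

(iv) The map $A\mapsto A_1AA_2$ has trace $\tr A_1\tr A_2$. Hence
\begin{equation}\label{eq:pairing}
\tau\big((\Lambda-1)(\Lambda'-1)\big)
=\epsilon\epsilon'+\frac2d\tr(\Sigma\Sigma')-\frac2d\tr(HH')
+\sum_{j,k\ge1}\chi_{jk}\chi'_{jk}.
\end{equation}
The last sum pairs positive matrices with traces $\epsilon$ and $\epsilon'$, so
it lies in $[0,\epsilon\epsilon']$. For a unit vector $\psi$,
\[
\langle\psi|(B-\epsilon)|\psi\rangle
=\frac1d\sum_x\langle\psi|\,(\Lambda-1)\big(|\psi\rangle\langle x|\big)\,|x\rangle .
\]
Each summand has modulus at most $\|\Lambda-1\|$. Taking real parts shows that
$\Sigma-\epsilon$ has spectral norm at most $\|\Lambda-1\|$. Trace preservation
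gives $2\Sigma'=\epsilon'-N'$, where
$N'=\sum_{j,k\ge1}\chi'_{jk}\sigma_k\sigma_j$ is positive with trace
$d\epsilon'$. Thus $\Sigma'$ has trace norm at most $d\epsilon'$. Since
$\Sigma'$ is traceless,
\[
|\tr(\Sigma\Sigma')|=|\tr((\Sigma-\epsilon)\Sigma')|\le d\|\Lambda-1\|\epsilon'.
\]
Insert these bounds in~\eqref{eq:pairing} and use $\epsilon\le\|\Lambda-1\|$.
\end{proof}

In particular, $\delta_\G\le d\sqrt{2e_\G}$ and $e\le\delta\le2d\sqrt e$.

\subsection{The ratio estimate}

The noise model of~\cite{source} is
\begin{equation}\label{eq:independent}
\tilde g=\Lambda_\G\,g\quad(g\in\G),\qquad \tilde U=U\Lambda_U .
\end{equation}
Ordinary IB measures $e_\G$ and $e'=e(\Lambda_U\Lambda_\G)$, and it reports
$1-(1-e')/(1-e_\G)$. These two numbers guarantee that~\cite{unitarity,sannamoth}
\begin{equation}\label{eq:floor}
\big|e_U-(e'+e_\G-2e'e_\G)\big|\le2\sqrt{(1-e')(1-e_\G)\,e'e_\G}.
\end{equation}
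When $e_\G$ and $e'$ are comparable, the relative width of this interval does
not shrink as the gates improve. Section~\ref{sec:example} gives qudit examples
showing that the width is attained at leading order.

\section{Method}

We first specify the frame in which the target is characterised. Next we split
operator space into sectors, each of which yields one decay rate per experiment.
We then describe the circuits and compute their average.

\subsection{Formalisation of the frame}

Conjugating every noisy gate by a unitary channel $V$, and rotating SPAM to
match, changes no probability but can change $e_U$~\cite{proctor}. Every
SPAM-robust statement about $e_U$ must therefore refer to a choice of $V$, which
we call a frame. A frame is \emph{optimal} if it minimises $e_\G$. Such frames
exist by compactness.

The mean errors after and before a library gate are the channels
\begin{equation}
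\Lambda_L=\E_g\,\tilde gg^\dagger=1+L,\qquad
\Lambda_R=\E_g\,g^\dagger\tilde g=1+R .
\end{equation}
Both have infidelity $e_\G$, and $\|L\|,\|R\|\le\delta_\G$. For
$\theta\in[0,1]$ put $\theta'=1-\theta$. We call a frame
\emph{$\theta$-balanced} if
\begin{equation}\label{eq:balanced}
\theta H(\Lambda_L)=\theta'H(\Lambda_R).
\end{equation}
For $\theta=1/2$ this condition places no restriction on the device, as the
following lemma shows.

\begin{lemma}\label{lem:frame}
\leavevmode
\begin{enumerate}
\item[(i)] The frame of model~\eqref{eq:independent} is $0$-balanced.
\item[(ii)] Every optimal frame is $\tfrac12$-balanced.
\item[(iii)] If some frame has infidelities $e_\G<1/8$ and $e_U$, then in some
optimal frame the target has infidelity at most $(\sqrt{e_U}+4\sqrt{e_\G})^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Here $\Lambda_R=P(\Lambda_\G)$, so Lemma~\ref{lem:basic}(ii) applies.

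(ii) Let $K=-\myi[H',\cdot\,]$ with $H'$ Hermitian and traceless. The derivative
of $\E_g\tau(\exp(tK)\tilde g\exp(-tK)g^\dagger)$ at $t=0$ is $\tau(K(L-R))$.
The computation behind~\eqref{eq:pairing} evaluates this as
$-2\tr\big(H'[H(\Lambda_L)-H(\Lambda_R)]\big)/d$. In an optimal frame it
vanishes for every $H'$.

(iii) Let $V$ take the given frame to an optimal one. Then
\[
|gVg^\dagger-V|_2=|g-VgV^\dagger|_2\le|g-V\tilde gV^\dagger|_2+|\tilde g-g|_2 .
\]
Squaring, averaging and using Lemma~\ref{lem:basic}(i) gives
$2-2|P(V)|_2^2\le8e_\G$. Now $|P(V)|_2^2$ is the sum of the squared weights in
the Weyl mixture $P(V)$. Hence some Weyl gate $w$ has weight at least
$1-4e_\G>1/2$. Its Weyl matrix spans the top eigenspace of the $\chi$-matrix of
$P(V)$. That eigenspace is invariant under conjugation by $\G$, so $w$ commutes
with $\G$. Thus $V'=w^\dagger V$ also gives an optimal frame, and
$\tau(V')=\tau(w^\dagger P(V))\ge1-4e_\G$. Apply Lemma~\ref{lem:basic}(iii) to
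$V'(\tilde UU^\dagger)(UV'^\dagger U^\dagger)$.
\end{proof}

\subsection{Construction of the sectors}

Join two Weyl matrices $W,W'$ whenever $\langle W'|V|W\rangle\ne0$ for some
$V\in\G\cup\{U\}$. The connected components of this graph are the
\emph{sectors}. A sector $\alpha$ has $D_\alpha$ elements, and $\Pi_\alpha$
denotes the projector onto their span. The identity matrix forms the trivial
sector, which we omit from sums over $\alpha$.

Distinct Weyl matrices carry distinct characters of the group of Weyl gates.
Hence a superoperator commuting with $\G$ is diagonal in the Weyl basis. It also
commutes with $U$ exactly when it is a linear combination of the sector
projectors.

The \emph{gap} $\gamma$ is the largest number in $[0,1]$ such that
\begin{equation}\label{eq:gap}
\re\tau(X^\dagger UXU^\dagger)\le(1-\gamma)|X|_2^2
\end{equation}
for every $X$ that commutes with $\G$ and is orthogonal to all sector
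projectors. No such $X\ne0$ commutes with $U$. By compactness, $\gamma>0$ for
every library and every target.

We call $\G$ \emph{adapted} to $U$ if the sector projectors span the image of
$P$. In that case $\gamma=1$. A library that is a unitary $2$-design is adapted
to every target. The qutrit and ququart libraries of~\cite{source} are adapted
to every diagonal target, because their twirl has just three blocks: the
identity, the traceless diagonal matrices and the off-diagonal matrices. For T
gates, the Weyl gates alone already give the largest gap.

\begin{lemma}\label{lem:T}
Let $\G$ consist of the Weyl gates. Let $T$ be one of the
gates~\cite{howard,source}
\[
\diag(1,\omega_8),\quad\diag(1,\omega_9,\omega_9^8),\quad
\diag(1,\omega_8^5,1,\omega_8^7),\quad
\diag\big(\omega_d^{x^3}\big)_{x\in\mathbb{Z}_d}\ \ (d\ge5\text{ prime}).
\]
Then there are $2(d-1)$ nontrivial sectors and $\gamma=1$.
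\end{lemma}

\begin{proof}
Write $T=\diag(t_x)$. Conjugation by $T$ preserves the index $j$ of $W_{jk}$,
and $|\langle W_{jk'}|T|W_{jk}\rangle|^2=\pi_j(k-k')$, where
\[
\pi_j(l)=\Big|\frac1d\sum_xt_{x+j}\bar t_x\,\omega_d^{lx}\Big|^2 .
\]
If $X$ has diagonal entries $X_{jk}$, the left side of~\eqref{eq:gap} is
$d^{-2}\re\sum_{j,k,k'}\bar X_{jk'}\pi_j(k-k')X_{jk}$.

Each $W_{0k}$ is its own sector. For prime $d$ and $j\ne0$ we have $\pi_j=1/d$.
This is immediate for $d=2$. For $d\ge5$ it is the modulus of a quadratic Gauss
sum. The same holds for $d=3$, where
$t_{x+j}\bar t_x=\omega_9^{j^3}\omega_3^{jx^2+j^2x}$. For $d=4$, direct
evaluation gives $\pi_2=1/4$ and $\pi_1=\pi_3=(0,\frac14,\frac12,\frac14)$. The
latter circulant has eigenvalues $1,-\frac12,0,-\frac12$.

In every case $\{W_{jk}\}_k$ is one sector for each $j\neq0$. The quadratic form
is nonpositive when $X$ sums to zero on each sector, so $\gamma=1$.
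\end{proof}

\subsection{Circuit design}

Fix $\theta\in[0,1]$ and put $\kappa=(1+2\theta)(1+2\theta')\in[3,4]$. An
\emph{inverse pair} consists of $h^{-1}$ followed by $h$, for a fresh uniformly
random $h\in\G$. Both gates are executed, without being compiled away.

There are two experiments, called even ($+$) and odd ($-$). One \emph{step} of
either experiment runs as follows.
\begin{enumerate}
\item Draw independent bits $a,b$ with $\Pr(a=1)=\theta'/(1+2\theta')$ and
$\Pr(b=1)=\theta/(1+2\theta)$.
\item If $a=1$, apply an inverse pair.
\item Apply $U$ if the parity of $a+b$ matches the experiment. Otherwise go
straight on.
\item If $b=1$, apply an inverse pair.
\item Apply a uniformly random $g\in\G$.
\end{enumerate}
For $\theta=1/2$, each pair appears with probability $1/4$ and $\kappa=4$. For
$\theta=0$, only the first pair appears, with probability $1/3$, and $\kappa=3$.
On average a step contains at most two library gates.

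For each nontrivial sector $\alpha$, pick one $W\in\alpha$. A \emph{run}
prepares an eigenstate of $W$, applies $m$ independent steps, and measures $W$.
Let $z$ be the observed eigenvalue and $\mathcal{C}$ the ideal channel of the
sampled circuit. The run returns
\begin{equation}
f=\bar z\,\langle W|\mathcal{C}^\dagger|W\rangle .
\end{equation}
Computing $f$ takes $O(m)$ products of $d\times d$ matrices, and no inversion
gate is needed. Our sequence fidelity is $s_\alpha^\pm(m)=\E f$.

We show below that $s_\alpha^\pm(m)$ decays at a single rate
$\lambda_\alpha^\pm$. The estimate of $e_U$ is
\begin{equation}\label{eq:estimator}
\hat e=\kappa\sum_\alpha\frac{D_\alpha}{d^2}
\re\big(\lambda_\alpha^--\lambda_\alpha^+\big),
\end{equation}
and~\eqref{eq:agf} converts it to an average gate fidelity.

\subsection{The averaged circuit}

The average of a noisy inverse pair is the channel
\begin{equation}\label{eq:J}
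J=\E_h\,\tilde h\,\widetilde{h^{-1}}=1+L+R+\Omega,\qquad
\Omega=\E_h\,(\tilde hh^\dagger-1)\big(h\widetilde{h^{-1}}-1\big).
\end{equation}
Lemma~\ref{lem:basic} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:Jbounds}
e(J)\le4e_\G,\qquad\|\Omega\|\le\delta_\G^2,\qquad
|\Omega|_2\le\delta_\G\sqrt{2e_\G}.
\end{equation}
Equation~\eqref{eq:J} explains the design. In ordinary IB the target sits
between the mean errors $L$ and $R$. An inverse pair supplies one more copy of
$L+R$, however the noise depends on the gate, and the parity rule subtracts it.

Fix a sector and an experiment, and drop their labels. The superoperators with
$X=X\Pi$ form a Hilbert space with inner product
$\langle X,Y\rangle=\Tr(X^\dagger Y)/D$. We write $\|\cdot\|_\alpha$ for its
norm and for the induced operator norm. It contains the unit vector $v=\Pi$. Let
$Q$ project onto $v^\perp$.

Given $a$ and $b$, items 2--4 of a step have an ideal channel $Z$ and a mean
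noisy channel $\tilde Z$. The pair $(Z,\tilde Z)$ is $(U,J^b\tilde UJ^a)$ if the
target is applied, and $(1,J^{a+b})$ otherwise. Define
\begin{equation}
\sF(X)=\E_g\,\tilde gXg^\dagger,\qquad
\sS(X)=\E_{a,b}\,\tilde ZXZ^\dagger,\qquad \sM=\sF\sS .
\end{equation}
These maps preserve our Hilbert space because $\Pi$ commutes with the ideal
gates. Their noiseless versions are $P$, $\sS_0$ and $\sM_0=P\sS_0$, where
$\sS_0(X)=(1-q)X+qUXU^\dagger$. Since $\E(-1)^{a+b}=1/\kappa$, the target is
applied with probability $q=(1\pm1/\kappa)/2$. Hence $q(1-q)\ge2/9$. For
$\delta\le1$, the inequality $\|YX\|_\alpha\le\|Y\|\,\|X\|_\alpha$ gives
\begin{equation}\label{eq:close}
\|\sF-P\|_\alpha\le\delta_\G,\qquad
\|\sS-\sS_0\|_\alpha=O(\delta),\qquad
\|\sM-\sM_0\|_\alpha=O(\delta).
\end{equation}

Let $\rho$ be the state actually prepared. Let $\{E_z\}$ be the actual
measurement, and put $\tilde W=\sum_zzE_z$, which is a contraction. Independence
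of the steps gives
\begin{equation}\label{eq:signal}
s(m)=d\,\langle\tilde W|\,\sM^m\big(|\rho\rangle\langle W|\big)\,|W\rangle .
\end{equation}

\section{Results}

We show first that the sequence fidelity is a single exponential after a short
transient. We then relate the decay rates to the fidelity of the target and
count the runs required. We finish with explicit constants for the model
of~\cite{source}.

\subsection{Sequence fidelity}

\begin{theorem}\label{thm:decay}
There is an absolute constant $c>0$ such that, if $\delta\le c\gamma$, then in
each sector and each experiment
\begin{align}
s(m)&=A\lambda^m+O\big(\sqrt d\,\gamma^{-1}(1-\gamma/9)^m\big),
\label{eq:decay}\\
A&=\langle\tilde W|W\rangle\tr(W^\dagger\rho)/D
+O\big(\sqrt d\,\delta/\gamma\big).\label{eq:amplitude}
\end{align}
The rate $\lambda$ is the only eigenvalue of $\sM$ with
$|\lambda-1|<\gamma/18$. It does not depend on SPAM.
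\end{theorem}

\begin{proof}
The maps $P$ and $\sS_0$ and their adjoints fix $v$, so they commute with $Q$.
If $X$ is in the image of $PQ$, then~\eqref{eq:gap} gives
$\|\sS_0^\dagger X\|_\alpha^2\le(1-2q(1-q)\gamma)\|X\|_\alpha^2$. Therefore
\begin{equation}\label{eq:ideal}
\sM_0=(1-Q)+\sM_0Q,\qquad
\|\sM_0Q\|_\alpha=\|\sS_0^\dagger PQ\|_\alpha\le1-2\gamma/9 .
\end{equation}

Outside the disjoint discs $|z-1|<\gamma/18$ and $|z|<1-\gamma/9$, the resolvent
of $\sM_0$ has norm at most $18/\gamma$. Choose $c$ so that
$\|\sM-\sM_0\|_\alpha\le\gamma/72$. By the Neumann series, the resolvent of
$\sM$ exists on the same region and has norm at most $36/\gamma$.

Let $\sR$ be the spectral projector of $\sM$ for the first disc. Integrating the
resolvent identity around that disc gives
\begin{equation}\label{eq:riesz}
\|\sR-(1-Q)\|_\alpha\le36\|\sM-\sM_0\|_\alpha/\gamma\le1/2 .
\end{equation}
Thus $\sR$ has rank one, and we call its eigenvalue $\lambda$. Integrating
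$z^m(z-\sM)^{-1}$ around the second disc gives
$\|\sM^m-\lambda^m\sR\|_\alpha\le36\gamma^{-1}(1-\gamma/9)^m$.

In~\eqref{eq:signal}, the vector $|\rho\rangle\langle W|$ has norm at most
$(dD)^{-1/2}$, and its overlap with $v$ is $\tr(W^\dagger\rho)/(dD)$. The
functional $X\mapsto d\langle\tilde W|X|W\rangle$ has norm at most $d\sqrt D$.
Equations~\eqref{eq:decay} and~\eqref{eq:amplitude} follow.
\end{proof}

\subsection{Average gate fidelity}

Two lemmas lead to the main result. The first expresses each decay rate through
the overlap $\phi=\langle v,\sF\sS\sF v\rangle$, which is linear in $\sS$. The
second shows that the interference cancels between the two experiments.
Throughout, $\delta\le c\gamma$, with $c$ decreased if necessary.

\begin{lemma}\label{lem:rate}
In either experiment there are numbers $\eta_\alpha\ge0$ with
$\sum_\alpha D_\alpha\eta_\alpha^2/d^2=O(e)$ such that
\begin{equation}\label{eq:rate}
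\lambda_\alpha-1=\phi_\alpha-\langle v,\sF v\rangle
+O\big((\delta_\G+e)\eta_\alpha^2+e^2/\gamma\big).
\end{equation}
Moreover, $\phi_\alpha$ and $\langle v,\sF v\rangle$ are both $1+O(e)$.
\end{lemma}

\begin{proof}
Put $\Gamma_1=\E\,\tilde Z\Lambda_LZ^\dagger$,
$\Gamma_2=\E\,Z^\dagger\Lambda_R\tilde Z$ and
$\Gamma_3=\E_g\,\tilde g\Gamma_1g^\dagger$. These channels do not depend on the
sector. Each has infidelity $O(e)$, by Lemma~\ref{lem:basic}(iii)
and~\eqref{eq:Jbounds}. As $\Pi$ commutes with the ideal gates, we have
$\sF v=\Lambda_L\Pi$ and $\sF\sS\sF v=\Gamma_3\Pi$, and also
\[
\xi\coloneqq\sS\sF v-v=(\Gamma_1-1)\Pi,\qquad
\zeta\coloneqq\sM^\dagger v-v=(\Gamma_2-1)^\dagger\Pi .
\]
Since $P(X\Pi)=P(X)\Pi$ and $Pv=v$, Lemma~\ref{lem:basic}(ii) proves the last
claim of the lemma. It also gives
\begin{equation}\label{eq:twirled}
\|P\xi\|_\alpha=O(e),\qquad\|P\zeta\|_\alpha=O(e).
\end{equation}

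Define
$\eta^2=\eta_\alpha^2=\|\xi\|_\alpha^2+\|\zeta\|_\alpha^2+\|\sF v-v\|_\alpha^2$.
By~\eqref{eq:close}, $\eta=O(\delta)$. By Lemma~\ref{lem:basic}(i),
\[
\sum_\alpha\frac{D_\alpha}{d^2}\eta_\alpha^2
\le|\Gamma_1-1|_2^2+|\Gamma_2-1|_2^2+|L|_2^2=O(e).
\]
Put $r=e+\delta_\G\eta$. Splitting $\sF=P+(\sF-P)$ and using~\eqref{eq:twirled}
and $PQ=QP$ yields
\begin{equation}\label{eq:residual}
\|\sF\xi\|_\alpha=O(r),\qquad
\|\sF^\dagger Q\zeta\|_\alpha=O(r),\qquad
\langle Q\zeta,\sF\xi\rangle=O(e^2+\delta_\G\eta^2).
\end{equation}

By~\eqref{eq:riesz}, $\sM^\dagger$ has an eigenvector $v+u$ with $u\perp v$ and
eigenvalue $\bar\lambda$. Let $\sN=Q\sM^\dagger Q$. Projecting the eigenvalue
equation with $Q$ gives $(\bar\lambda-\sN)u=Q\zeta$. We have
$|\lambda|\ge1-\gamma/18$ and $\|\sN\|_\alpha\le1-2\gamma/9+\gamma/72$, so
$\bar\lambda-\sN$ has an inverse of norm $O(1/\gamma)$. Hence
\begin{equation}\label{eq:u}
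\bar\lambda u=Q\zeta+(\bar\lambda-\sN)^{-1}Q\sS^\dagger\sF^\dagger Q\zeta ,
\end{equation}
and the last term has norm $O(r/\gamma)$.

Now pair the identity $(\sM-1)\sF v=\sF\xi$ with $v+u$:
\begin{equation}\label{eq:paired}
(\lambda-1)\langle v+u,\sF v\rangle
=\phi-\langle v,\sF v\rangle+\langle u,\sF\xi\rangle .
\end{equation}
Both $\delta_\G$ and $\eta$ are $O(\gamma)$. Therefore~\eqref{eq:residual}
and~\eqref{eq:u} give
\begin{align*}
\langle u,\sF\xi\rangle
&=O(e^2+\delta_\G\eta^2+r^2/\gamma)=O(\delta_\G\eta^2+e^2/\gamma),\\
\langle v+u,\sF v\rangle
&=\langle v,\sF v\rangle+\langle u,\sF v-v\rangle
=1+O(e+\eta^2+r\eta/\gamma)=1+O(e+\eta^2).
\end{align*}
For small $c$ the second quantity has modulus at least $1/2$.
Dividing~\eqref{eq:paired} by it, and using $\phi-\langle v,\sF v\rangle=O(e)$,
gives~\eqref{eq:rate}.
\end{proof}

\begin{lemma}\label{lem:cancel}
In a $\theta$-balanced frame,
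\begin{equation}\label{eq:cancel}
\kappa\sum_\alpha\frac{D_\alpha}{d^2}\big(\phi_\alpha^--\phi_\alpha^+\big)
=e_U+O(\delta_\G\,e).
\end{equation}
\end{lemma}

\begin{proof}
The trivial sector contributes $d^{-2}$ to $\tau(\Gamma_3)$, by trace
preservation. In either experiment, then,
\[
d^{-2}+\sum_\alpha\frac{D_\alpha}{d^2}\phi_\alpha=\tau(\Gamma_3)
=\E_{a,b}\,\tau(\Lambda_R\tilde Z\Lambda_LZ^\dagger).
\]
By the parity rule, the left side of~\eqref{eq:cancel} equals
\begin{equation}\label{eq:signed}
\kappa\,\E_{a,b}\,(-1)^{a+b}\Big[\tau(\Lambda_RJ^bJ^a\Lambda_L)
-\tau(\Lambda_RJ^b\tilde UJ^a\Lambda_LU^\dagger)\Big].
\end{equation}
The bit probabilities give $(1+2\theta)\,\E(-J)^b=1-\theta(J-1)$, and likewise
for $a$ with $\theta'$. Define $x$ and $y$ by
\[
1+x=\Lambda_R[1-\theta(J-1)],\qquad 1+y=[1-\theta'(J-1)]\Lambda_L .
\]
Write $\tilde U=(1+E)U$ and $y^U=UyU^\dagger$. Then~\eqref{eq:signed} is exactly
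\begin{multline}\label{eq:expanded}
\tau\big((1+x)(1+y)\big)-\tau\big((1+x)(1+E)(1+y^U)\big)\\
=e_U+\tau(xy)-\tau(xy^U)-\tau(xE)-\tau(Ey^U)-\tau(xEy^U).
\end{multline}

Put $\Delta=\theta'R-\theta L$. By~\eqref{eq:J}, $x=\Delta+x'$ and
$y=-\Delta+y'$, where
\[
x'=-\theta[\Omega+R(J-1)],\qquad y'=-\theta'[\Omega+(J-1)L].
\]
Lemma~\ref{lem:basic}(i) and~\eqref{eq:Jbounds} give
\[
|x'|_2,\,|y'|_2=O(\delta_\G\sqrt e),\qquad
|\Delta|_2,\,|y|_2,\,|E|_2=O(\sqrt e),\qquad\|x\|=O(\delta_\G).
\]
So the last term of~\eqref{eq:expanded} is $O(\delta_\G e)$. In the four
quadratic terms, replacing $x$ by $\Delta$ and $y$ by $-\Delta$ also costs
$O(\delta_\G e)$. It remains to bound
\begin{equation}\label{eq:four}
\tau(\Delta\Delta),\qquad\tau(\Delta\,U\Delta U^\dagger),\qquad
\tau(\Delta E),\qquad\tau(\Delta\,U^\dagger EU).
\end{equation}

Let $\Lambda'$ be any channel. Apply Lemma~\ref{lem:basic}(iv) to the pairs
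$(\Lambda_R,\Lambda')$ and $(\Lambda_L,\Lambda')$, with weights $\theta'$ and
$-\theta$. The Hamiltonian terms cancel by~\eqref{eq:balanced}, which leaves
\[
|\tau(\Delta(\Lambda'-1))|\le4\delta_\G\,e(\Lambda').
\]
Take $\Lambda'$ to be $\Lambda_L$, $\Lambda_R$, $1+E$, or a conjugate of one of
these by $U^{\pm1}$. The first two traces in~\eqref{eq:four} then have modulus
at most $4\delta_\G e_\G$, and the last two at most $4\delta_\G e_U$.
\end{proof}

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ with the following property. Take any
$d\ge2$, any library, any target gate and any $\theta\in[0,1]$. In every
$\theta$-balanced frame with $\delta\le c\gamma$, the
estimate~\eqref{eq:estimator} satisfies
\begin{equation}
|\hat e-e_U|\le C\big(\delta_\G\,e+e^2/\gamma\big)
\le C\big(d\,e\sqrt{2e_\G}+e^2/\gamma\big).
\end{equation}
\end{theorem}

\begin{proof}
Insert~\eqref{eq:rate} in~\eqref{eq:estimator}. The term
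$\langle v,\sF v\rangle$ is common to the two experiments and drops out. The
weighted remainders sum to $O((\delta_\G+e)e+e^2/\gamma)$.
Lemma~\ref{lem:cancel} evaluates what is left.
\end{proof}

Suppose only that a device has $e\le c'\gamma^2/d^2$ in some frame, for a small
absolute constant $c'$. By Lemmas~\ref{lem:basic}(i) and~\ref{lem:frame}, it
then meets the hypothesis of Theorem~\ref{thm:main} in an optimal frame, with
$\theta=1/2$.

The floor~\eqref{eq:floor} can be of order $\sqrt{e_\G e}$. The term
$\delta_\G e$ is at most $d\sqrt{2e}$ times this quantity. For a fixed library
and target, the systematic error is $O(e^{3/2})$. If $e_\G=O(e_U)$, the relative
systematic error is $O(\delta_\G+e_U/\gamma)$, which vanishes as the gates
improve. By Lemma~\ref{lem:T}, these statements hold with $\gamma=1$ for the T
gate benchmarked against Weyl gates alone.

\subsection{Number of runs}

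We extract each rate from two circuit depths, following~\cite{statistics}. The
\emph{contrast} of a sector is
$|\langle\tilde W|W\rangle\tr(W^\dagger\rho)|$. It equals one for perfect SPAM.

\begin{corollary}\label{cor:runs}
Let $\varepsilon,\beta\in(0,1/2)$, and let every contrast be at least $\mu>0$.
Suppose a bound $\nu\ge e$ is known, and that $\nu$ is sufficiently small in
terms of $d$, $\gamma$, $\mu$ and $\varepsilon$. Then
\[
O\big(d^2\mu^{-2}\varepsilon^{-2}\log(d/\beta)\big)
\]
runs of depth $O(1/\nu)$ determine $\hat e$ to within $\varepsilon\nu$, with
probability at least $1-\beta$.
\end{corollary}

\begin{proof}
Recall that $\delta\le2d\sqrt\nu$. For small $\nu$, \eqref{eq:amplitude} gives
$|A|\ge\mu/(2D)$. Lemma~\ref{lem:rate}, with $\eta_\alpha^2=O(d^2e)$, gives
$|\lambda-1|\le C'\nu$ for an absolute constant $C'$. Put
$\ell=\lfloor1/(2C'\nu)\rfloor$. Then $|\lambda|^{2\ell}\ge1/4$ and
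$\ell|\arg\lambda|\le\pi/4$. At $m\in\{\ell,2\ell\}$, the transient
in~\eqref{eq:decay} tends to zero with $\nu$.

Each run has $|f|\le1$. At these depths, \eqref{eq:ideal} gives
\[
\E|f|^2=\langle W|\sM_0^m\big(|W\rangle\langle W|\big)|W\rangle
\le1/D+(1-2\gamma/9)^m\le2/D .
\]
Apply Bernstein's inequality to the real and imaginary parts of $f$. With
$O(D\mu^{-2}\varepsilon^{-2}\log(d/\beta))$ runs, the sample mean is
$A\lambda^m(1+O(\varepsilon))$, except with probability $\beta/(4d^2)$. The
ratio of the two means is then $\lambda^\ell(1+O(\varepsilon))$, and its
principal $\ell$th root is $\lambda+O(\varepsilon\nu)$. Take a union bound over
sectors, experiments and depths, use $\sum_\alpha D_\alpha<d^2$, and rescale
$\varepsilon$ by a constant.
\end{proof}

\subsection{Gate-independent noise and a qutrit example}\label{sec:example}

In the setting of~\cite{source}, the decay is exact and the constants are
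explicit. No smallness assumption is needed.

\begin{proposition}\label{prop:explicit}
Assume model~\eqref{eq:independent}, let $\G$ be adapted to $U$, and take
$\theta=0$. Then each sequence fidelity has the form $s(m)=s(1)\lambda^{m-1}$
for $m\ge1$, and these rates give
\begin{equation}\label{eq:explicit}
|\hat e-e_U|\le2\sqrt{e_\G e_U}\,\big[\delta_\G+2e_\G(2+\delta_\G)\big]
+4e_\G e_U .
\end{equation}
\end{proposition}

\begin{proof}
Here $\sF(X)=\Lambda_\G P(X)=\langle v,X\rangle\Lambda_\G\Pi$. Thus
$\sM^m=\lambda^{m-1}\sM$ with $\lambda=\langle v,\sS(\Lambda_\G\Pi)\rangle$.
Summing over sectors as in~\eqref{eq:signed} gives
$\hat e=-\tau(E'(2-J)\Lambda_\G)$, where $E'=\Lambda_U-1$.

In this model $L=\Lambda_\G-1$, $R=P(\Lambda_\G)-1$ and $J=\Lambda_\G(1+R)$.
Hence $(2-J)\Lambda_\G=1-L^2-\Lambda_\G R\Lambda_\G$, and
\[
\hat e-e_U=\tau(E'L^2)+\tau(E'RL)+\tau(E'LR\Lambda_\G)+\tau(E'R).
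\]
For the first three terms use $|E'|_2|L|_2\le2\sqrt{e_\G e_U}$,
$\|L\|=\delta_\G$, $\|R\|\le2e_\G$ and $\|\Lambda_\G\|\le1+\delta_\G$. Since $R$
commutes with $\G$, the last term equals $\tau(P(E')R)$. Its modulus is at most
$4e_\G e_U$ by Lemma~\ref{lem:basic}(ii).
\end{proof}

The qutrit illustration in~\cite{source} has average gate fidelities $0.9996$
and $0.95$. These correspond to $e_\G\approx5.3\times10^{-4}$,
$e_U\approx6.7\times10^{-2}$ and $\delta_\G<0.098$. The leading worst-case error
of the ratio estimate is $2\sqrt{e_\G e_U}\approx1.2\times10^{-2}$, or $18\%$ of
$e_U$. The right side of~\eqref{eq:explicit} is below $1.4\times10^{-3}$, or
about $2\%$ of $e_U$. This holds for every pair of channels with those
fidelities.

No analysis of the ordinary IB decay rates can achieve the same order of
accuracy. To see this, fix a library of~\cite{source} and a diagonal target. Let
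$K=-\myi[H,\cdot\,]$, with $H$ real, diagonal and traceless and $\tr H^2=d$. For
small $0<t\le s$, consider the two devices
\[
\Lambda_\G=\exp(tK),\qquad\Lambda_U=\exp((\pm s-t)K).
\]
They have the same reference rates, and all their errors have unitarity one.
Their interleaved rates $\Tr(\Pi_\alpha\exp(\pm sK))/D_\alpha$ also agree,
because the nonzero eigenvalues of $K$ occur in opposite pairs in the
off-diagonal sector.

The function $t\mapsto e(\exp(tK))=t^2+O(t^4)$ is even and analytic, so the two
target infidelities differ by $4st(1+O(s^2))$. Any function of those rates and
unitarities therefore errs by at least $2st(1-O(s^2))$ on one device. This is
the floor~\eqref{eq:floor} at leading order. By Proposition~\ref{prop:explicit},
our estimate errs by $O(st^2)$ on both devices.

\section{Conclusions}

The leading systematic error of interleaved benchmarking can be cancelled by
changing the circuits, with no improvement of the reference gates. Random
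inverse pairs and a parity rule reduce it from order $e$ to order $e^{3/2}$, for
any qudit gate and under gate-dependent noise. For the T gate, the scheme
interleaves $T$ itself and needs only the $d^2$ Weyl gates.

The analysis assumes time-independent Markovian noise without leakage. The
constants in Theorem~\ref{thm:main} are absolute, but we have not computed them,
so numerical error bars are available only in the setting of
Proposition~\ref{prop:explicit}. The factor $\kappa$ and the extra library gates
increase the statistical error by a constant factor, and the post-processing is
polynomial in $d$. We leave open whether longer insertions can reach order $e^2$
under gate-dependent noise.

\end{document}
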